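\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\newcommand{\PP}{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\Cr}{{\rm Cr}}
\newcommand{\ICr}{{\rm ICr}}
\newcommand{\St}{{\rm St}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{Purely inseparable Cremona transformations and\\ the Noether--Castelnuovo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the group generated by purely inseparable rational self-maps of $\PP^n$ over an algebraically closed field of positive characteristic. We show that for $n=2$ and $n=3$ it is not generated by birational maps and partial Frobenius maps. For $n=2$ the group surjects onto an infinite free product of groups of order $2$, and it is not generated by maps of bounded degree. So the Noether--Castelnuovo theorem has no inseparable analogue. The proof uses a tree whose vertices are function fields with a fixed perfect closure. For $n=3$ we construct a free abelian quotient of infinite rank by counting contracted ruled surfaces.
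\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. An \emph{inseparable Cremona transformation} is a dominant rational map $\varphi:\PP^n\dashrightarrow\PP^n$ inducing a purely inseparable extension of function fields. By its \emph{degree} we always mean the degree of this extension, so the maps of degree $1$ form the usual Cremona group $\Cr_n$. Inseparable Cremona transformations generate the group
$$\ICr_n=\Aut_k\big(k(z_1,\dots,z_n)^{\perf}\big)$$
of automorphisms of the perfect closure of the rational function field. In this paper we decide whether the theorem of Noether and Castelnuovo extends to this group.

That theorem says that $\Cr_2$ is generated by linear maps and one quadratic map. The obvious candidate for the missing generator of $\ICr_n$ is the partial Frobenius map
$$F_1:(z_1,\dots,z_n)\mapsto(z_1^p,z_2,\dots,z_n).$$
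Let $\St_n\subset\ICr_n$ be the subgroup generated by $\Cr_n$ and $F_1$. We call its elements \emph{standard}. The group $\St_2$ contains all inseparable analogues of de Jonqui\`eres maps (see Lemma \ref{jonq}). Moreover, by Ganong's theorem \cite{Ga} every finite purely inseparable morphism $\AA^2\to\AA^2$ of degree $p$ equals $F_1$ up to automorphisms of the source and the target. So it is natural to ask if $\ICr_2=\St_2$, or at least if $\ICr_2$ is generated by maps of bounded degree.

Both questions have a negative answer in every characteristic. For $q=p^e$ consider the transformation
$$\psi_q:[x_0,x_1,x_2]\mapsto[x_1x_2^q-x_1^qx_2,\ x_2x_0^q-x_2^qx_0,\ x_0x_1^q-x_0^qx_1]$$
of degree $q$, studied in \cite{La}. Let $\Gamma$ be the free product of groups of order $2$ with generators $a_2,a_3,a_4,\dots$.

\begin{theorem}\label{main-1}
There exists a surjective homomorphism $\chi:\ICr_2\to\Gamma$ with the following properties:
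\begin{enumerate}
\item $\chi(\psi_{p^e})=a_e$ for every $e\ge2$,
\item if $\varphi$ has degree $p^r$ then $\chi(\varphi)$ lies in the subgroup generated by the $a_e$ with $e\le r$.
\end{enumerate}
In particular, $\chi$ is trivial on $\St_2$, and $\ICr_2$ is not generated by transformations of bounded degree.
\end{theorem}

The homomorphism $\chi$ does not see maps of degree $p$. Nevertheless, Ganong's theorem already fails for rational maps of this degree:

\begin{proposition}\label{main-2}
If $p\ge5$ then $\psi_p\notin\St_2$.
\end{proposition}

The maps $\psi_q$ are defined over the prime field. Our next result shows that one also needs generators with moduli. It is an analogue in dimension $2$ of the Hudson--Pan theorem \cite{Pa} on $\Cr_n$ for $n\ge3$.

\begin{theorem}\label{main-3}
If $k$ is uncountable then $\ICr_2$ is not generated by $\Cr_2$ and fewer than $|k|$ further elements.
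\end{theorem}

To prove these results we show that the finitely generated subfields of $k(z_1,z_2)^{\perf}$ having this field as perfect closure, taken up to Frobenius, are the vertices of a tree. The map $\psi_q$ gives a segment of length $e$ with rational ends and non-rational inner vertices. The tangent bundles of the surfaces at the inner vertices split. This implies that a path between rational vertices can neither enter nor leave the segment in the middle, and $\chi$ records the segments crossed by such a path.

In dimension $3$ there is no such tree, and we use a different argument.

\begin{theorem}\label{main-4}
There exists a homomorphism $c:\ICr_3\to\bigoplus_{g\ge1}\ZZ$ that is trivial on $\St_3$ and such that the images of transformations of degree $p$ generate a subgroup of infinite rank. In particular, $\ICr_3$ is not generated by $\Cr_3$ and finitely many further elements.
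\end{theorem}

We do not know if $\ICr_n\ne\St_n$ for $n\ge4$.

\subsection*{Relation to other work}

Purely inseparable polynomial maps of the affine plane were studied by Ganong \cite{Ga} and Daigle \cite{Da}. We have not found the generation problem for rational maps treated in the literature.

From Langer's paper \cite{La} we take the map $\psi_q$ and the description of its graph as a complete intersection in $\PP^2\times\PP^2$. Closely related maps appear in the work of Pink and Schieder \cite{PS}. The surfaces in Section \ref{incidence} are among Shimada's Frobenius incidence varieties \cite{Sh}. We prove all the properties of these examples that we use. The tree is modelled on the Bruhat--Tits tree of $\PGL_2$ (see \cite{Se}), and its edges correspond to $1$-foliations (see \cite{Ek}).

Homomorphisms from Cremona groups onto free products of groups of order $2$ were constructed by Lamy and Zimmermann \cite{LZ} in dimension $2$ over some non-closed fields, and by Blanc, Lamy and Zimmermann \cite{BLZ} in higher dimensions in characteristic zero. They count Sarkisov links in the same way as we count segments.

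The homomorphism $c$ is a version of the motivic invariant of Lin and Shinder \cite{LS}, who observed that their invariant vanishes on the complex Cremona group of rank $3$. In Proposition \ref{vanishing} we prove the vanishing that we need in characteristic $p$, without weak factorization. We use the method of Clemens and Griffiths \cite{CG}, which was adapted to positive characteristic by Murre \cite{Mu}.

\subsection*{Notation}

We set $K_n=k(z_1,\dots,z_n)$. We identify a transformation $\varphi$ with the automorphism $\varphi^*$ of $K_n^{\perf}$. This reverses the order of composition, which is irrelevant for our statements.

If $x=[x_0,x_1,x_2]$ are homogeneous coordinates then $k(x)$ is the field generated by their ratios and $x^q=[x_0^q,x_1^q,x_2^q]$. We write $\langle x,y\rangle=\sum x_iy_i$. The projections of $\PP^2\times\PP^2$ are denoted by $\pr_1$ and $\pr_2$. The classes of $\cO(1,0)$ and $\cO(0,1)$, and their restrictions to subvarieties, are denoted by $A$ and $B$.

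\section{Preliminaries}

\subsection{Admissible subfields}

A subfield $k\subset L\subset K_n^{\perf}$ is called \emph{admissible} if it is finitely generated over $k$ and $L^{\perf}=K_n^{\perf}$. In this case all the fields $L^{p^m}$, $m\in\ZZ$, are admissible and $[L:L^p]=p^n$. An element $f\in L$ satisfies $df=0$ in $\Omega_{L/k}$ if and only if $f\in L^p$.

If $L$ and $M$ are admissible then $M^{p^m}\subset L$ for large $m$. This extension is finite and purely inseparable, so it is a tower of extensions of degree $p$ between admissible fields.

In particular, if $\gamma\in\ICr_n$ and $F$ is the map $z_i\mapsto z_i^p$, then for large $m$ the automorphism $\gamma F^m$ sends $K_n$ into itself. So it is an inseparable Cremona transformation, and such transformations indeed generate $\ICr_n$. Note that $F$ is a product of conjugates of $F_1$ by permutations of the variables, so $F\in\St_n$.

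\subsection{Transformations preserving a pencil of lines}

\begin{lemma}\label{jonq}
If $\gamma\in\ICr_2$ preserves the subfield $k(z_1)^{\perf}$ then $\gamma\in\St_2$.
\end{lemma}

\begin{proof}
Let $E$ be a perfect field and let $\delta$ be an $E$-automorphism of $E(z)^{\perf}$. Take the largest $m\in\ZZ$ with $\delta(z)\in E(z^{p^m})$. Then the extension $E(\delta(z))\subset E(z^{p^m})$ is both separable and purely inseparable. Hence $\delta(z)=g(z^{p^m})$ for some $g\in\PGL_2(E)$.

Applying this to $E=k$, we can modify $\gamma$ by a standard element so that it fixes $z_1$. Applying it to $E=k(z_1)^{\perf}$, we can further assume that $\gamma(z_2)=g(z_2)$ with $g\in\PGL_2(k(z_1^{1/p^s}))$ for some $s$. Then $\gamma$ is conjugate to an element of $\Cr_2$ by a power of $F_1$.
\end{proof}

\subsection{Threefolds and Jacobians}\label{quoted}

In Section \ref{space} we use two known results, both valid in any characteristic.

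The first one is principalization on threefolds (see \cite[Theorem 1.3]{Cu} or \cite[Proposition 4.4]{CP}). It implies that a rational map from a smooth projective threefold over $k$ to a projective variety becomes a morphism after a sequence of blow ups of points and smooth irreducible curves.

The second one says that a principally polarized abelian variety is a product of indecomposable principally polarized abelian varieties, and that the factors are uniquely determined as abelian subvarieties (see \cite{CG} and \cite{De}). The Jacobian of a curve of positive genus is indecomposable, since its theta divisor is irreducible.

\section{The tree of admissible subfields}

In this section and in the following three we assume that $n=2$. If $M\subset L$ are admissible and $[L:M]=p$ then $L^p\subset M$ and $[M:L^p]=p$.

\begin{lemma}\label{chain}
Let $L_0\supset L_1\supset\dots\supset L_r$, $r\ge1$, be admissible fields with $[L_i:L_{i+1}]=p$. The following conditions are equivalent:
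\begin{enumerate}
\item $L_{i+1}\ne L_{i-1}^p$ for $0<i<r$,
\item $L_r\not\subset L_0^p$.
\end{enumerate}
If they hold then $L_1=L_0^pL_r$ and $L_{r-1}^p=L_r\cap L_0^p$.
\end{lemma}

\begin{proof}
Assume 2. An equality $L_{i+1}=L_{i-1}^p$ would give $L_r\subset L_0^p$, so 1 holds. We also have
$$L_0^p\subsetneq L_0^pL_r\subset L_1\quad\hbox{and}\quad L_{r-1}^p\subset L_r\cap L_0^p\subsetneq L_r.$$
Since $[L_1:L_0^p]=[L_r:L_{r-1}^p]=p$, the last assertion follows.

We prove that 1 implies 2 by induction on $r$. The case $r=1$ is clear. If $r\ge2$ then the induction assumption and the above give $L_2=L_1^pL_r$. So if $L_r\subset L_0^p$ then $L_2\subset L_0^p$. Both fields have index $p^2$ in $L_0$, hence they are equal, contradicting 1.
\end{proof}

Let $\cT$ be the graph whose vertices are the classes $[L]=\{L^{p^m}:m\in\ZZ\}$ of admissible fields. We join $[L]$ and $[M]$ by an edge if some representative of $[M]$ has index $p$ in $L$. This relation is symmetric and independent of the choice of $L$ in its class. The group $\ICr_2$ acts on $\cT$.

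\begin{proposition}\label{tree}
The graph $\cT$ is a tree. If $M\subset L$ and $[L:M]=p^r$ then the distance between $[L]$ and $[M]$ is at most $r$.
\end{proposition}

\begin{proof}
A tower of extensions of degree $p$ gives a path in $\cT$. This proves connectedness and the second assertion. Conversely, every path starting at $[L_0]$ is represented by a chain as in Lemma \ref{chain}. Comparing indices we see that $[L_{i+1}]=[L_{i-1}]$ if and only if $L_{i+1}=L_{i-1}^p$. So condition 1 of the lemma means that the path has no backtracking. If such a path of length $r\ge1$ were closed, we would have $L_r=L_0^{p^m}$ for some $m\ge1$. This contradicts condition 2.
\end{proof}

We denote by $[u,v]$ the geodesic between vertices $u$ and $v$, and we set $v_0=[K_2]$. This vertex is fixed by $\Cr_2$. A vertex $[L]$ is called \emph{rational} if $L$ is purely transcendental over $k$. As $k$ is perfect, this does not depend on the representative. The rational vertices form the orbit of $v_0$, because an isomorphism of admissible fields extends to their perfect closure.

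Concatenating translates of geodesics we get the following lemma.

\begin{lemma}\label{generation}
If $\gamma$ lies in the subgroup generated by $\Cr_2$ and a set $S\subset\ICr_2$, then $[v_0,\gamma v_0]$ is contained in the union of the orbit of $v_0$ and the translates of the segments $[v_0,sv_0]$, $s\in S$.
\end{lemma}

\section{Frobenius incidence surfaces}\label{incidence}

Let us fix $q=p^e$ with $e\ge1$. For $0\le j\le e$ let $X_j\subset\PP^2\times\PP^2$ be given by
$$\langle x^{p^j},y\rangle=\langle x,y^{p^{e-j}}\rangle=0.$$
If $j>0$ then the differential of the first equation is $\sum x_i^{p^j}dy_i$, and the differential of the second one has non-zero $dx$-part. The case $j<e$ is symmetric. So $X_j$ is a smooth surface. It is connected, being an intersection of two ample divisors. By adjunction
\begin{equation}\label{canonical}
K_{X_j}=(p^j-2)A+(p^{e-j}-2)B.
\end{equation}

The equations of $X_e$ are linear in $y$, and they show that $X_e$ is birational to $\PP^2$ via $\pr_1$, with $y=\psi_q(x)$. We use this to identify $k(X_e)$ with $K_2$. In the same way $\pr_2:X_0\to\PP^2$ is birational.

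The map $(x,y)\mapsto(x,y^p)$ gives a bijective morphism $X_j\to X_{j+1}$ commuting with $\pr_1$. The degree of $\pr_1:X_j\to\PP^2$ equals
$$A^2(p^jA+B)(A+p^{e-j}B)=p^{e-j}.$$
So the fields $L_j=k(X_j)$ form a chain of admissible fields
$$L_0\supset L_1\supset\dots\supset L_e=K_2$$
with all indices equal to $p$. We have $L_0^q=\psi_q^*K_2$. Thus $\psi_q$ is an inseparable Cremona transformation of degree $q$ and $\psi_q^*v_0=[L_0]$.

Now let $0<j<e$ and let $x,y$ denote the coordinates on $X_j$. Then
\begin{equation}\label{neighbours}
L_{j+1}=L_j^p\,k(x)\quad\hbox{and}\quad L_{j-1}^p=L_j^p\,k(y).
\end{equation}
These two proper subfields generate $L_j$, so they are distinct. Hence our chain represents the geodesic
$$\Lambda_e=[\psi_q^*v_0,v_0],$$
which has length $e$. By (\ref{canonical}) the canonical bundle of $X_j$ is globally generated, so the inner vertices of $\Lambda_e$ are not rational.

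The next proposition is the main step in the proof of Theorem \ref{main-1}.

\begin{proposition}\label{isolated}
Let $0<j<e$. The geodesic from $[L_j]$ to any rational vertex passes through $[L_{j-1}]$ or through $[L_{j+1}]$.
\end{proposition}

\begin{proof}
The differential of the first equation of $X_j$ involves only $dy$ and that of the second one involves only $dx$. So the conormal bundle of $X_j$ is the direct sum of a line subbundle of $\pr_1^*\Omega_{\PP^2}$ and a line subbundle of $\pr_2^*\Omega_{\PP^2}$. Therefore
$$\Omega_{X_j}=N_1\oplus N_2,$$
where the line bundle $N_i$ is the image of $\pr_i^*\Omega_{\PP^2}$.

Let $[M]$ be a rational vertex. We choose its representative so that $L_j\subset M$ and $L_j\not\subset M^p$. By Lemma \ref{chain} any tower of extensions of degree $p$ between these fields represents a geodesic, and the neighbour of $[L_j]$ on this geodesic is represented by the subfield $L_j\cap M^p$ of index $p$ in $L_j$. In view of (\ref{neighbours}) it is sufficient to show that $k(x)\subset M^p$ or $k(y)\subset M^p$.

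Suppose that neither inclusion holds. The extension $L_j\subset M$ gives a rational map $f:\PP^2\dashrightarrow X_j$, defined outside a finite set, and both maps $f^*N_i\to\Omega_{\PP^2}$ are non-zero. A general line $\ell\subset\PP^2$ lies in the domain of $f$ and both maps remain non-zero on $\ell$. Since $\Omega_{\PP^2}|_\ell\simeq\cO(-2)\oplus\cO(-1)$, both $f^*N_1$ and $f^*N_2$ have negative degree on $\ell$. This is impossible, as $N_1\otimes N_2=\cO(K_{X_j})$ is globally generated.
\end{proof}

\section{A free product quotient}

We call a segment in $\cT$ \emph{special} if it is a translate of $\Lambda_e$ for some $e\ge2$. Its \emph{label} is $a_e$. The label is well defined, since $e$ is the length of the segment.

\begin{proof}[Proof of Theorem \ref{main-1}]
The ends of a special segment are rational and its inner vertices are not. So two distinct special segments contained in one geodesic have no common edge. For vertices $u,v$ let $w(u,v)\in\Gamma$ be the product of the labels of the special segments contained in $[u,v]$, taken in the order from $u$ to $v$. Then
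$$w(v,u)=w(u,v)^{-1}\quad\hbox{and}\quad w(\gamma u,\gamma v)=w(u,v)\quad\hbox{for }\gamma\in\ICr_2.$$
Moreover, if $m\in[u,v]$ is not an inner vertex of any special segment then $w(u,v)=w(u,m)w(m,v)$.

Let $u_1,u_2,u_3$ be rational vertices and let $m$ be the common vertex of the three geodesics joining them. Suppose that $m$ is an inner vertex of a special segment. Then $m$ is not rational, so it differs from all $u_i$, and the geodesics $[m,u_i]$ start with three different edges. This contradicts Proposition \ref{isolated}. Therefore
$$w(u_1,u_2)w(u_2,u_3)=w(u_1,m)w(m,u_2)w(u_2,m)w(m,u_3)=w(u_1,u_3).$$
It follows that $\chi(\gamma)=w(v_0,\gamma v_0)$ is a homomorphism.

The geodesic $[v_0,\psi_{p^e}^*v_0]$ equals $\Lambda_e$, which gives the first property and surjectivity. If $\varphi$ has degree $p^r$ then by Proposition \ref{tree} the geodesic $[v_0,\varphi^*v_0]$ has length at most $r$. This gives the second property. In particular, $\chi$ is trivial on $\Cr_2$ and on $F_1$. Finally, finitely many $a_e$ do not generate $\Gamma$.
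\end{proof}

\begin{proof}[Proof of Proposition \ref{main-2}]
We use the notation of Section \ref{incidence} with $e=1$. Suppose that $\psi_p\in\St_2$. By Lemma \ref{generation} the edge $\Lambda_1$ is a translate of $[v_0,F_1v_0]$. So for suitable $u,v$ the pair $(L_0,L_1)$ equals $(k(u,v),k(u,v^p))$ or $(k(u,v^p),k(u^p,v^p))$. Replacing $(u,v)$ by $(v^p,u)$ in the second case, we can assume that the first case holds.

Let $C_i\subset X_i$, $i=0,1$, be the curve on which $u$ takes a fixed general value. After resolving the base points of the pencil, $C_i$ becomes a smooth rational fibre. Hence $K_{X_i}C_i<0$. The morphism $X_0\to X_1$ maps $C_0$ onto $C_1$, and it pulls $A$ and $B$ back to $A$ and $pB$. Setting $a=AC_0\ge0$ and $b=BC_0\ge0$, we get from (\ref{canonical})
$$(p-2)b<a\quad\hbox{and}\quad(p-2)a<pb.$$
These inequalities imply $(p-2)^2<p$, which is false for $p\ge5$.
\end{proof}

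\section{Inseparable Geiser involutions}

Let us set $r=p^2$. For a triple $Q=(Q_0,Q_1,Q_2)$ of quadratic forms in $x$ let $Y=Y_Q\subset\PP^2\times\PP^2$ be given by
$$\langle x,y^r\rangle=\langle Q(x),y\rangle=0.$$
The second equation is a point of the projective space $\PP^{17}$ of forms of bidegree $(2,1)$. For $r=1$ these equations would define a del Pezzo surface of degree $2$, and the involution $\sigma$ below would be the Geiser involution.

For general $Q$ the following conditions hold.
\begin{enumerate}
\item The forms $Q_i$ have no common zero.
\item $Y$ is a smooth connected surface. This follows from Bertini's theorem applied to the smooth threefold $\langle x,y^r\rangle=0$.
\item $\pi=\pr_2:Y\to\PP^2$ is finite and separable of degree $2$. Indeed, for a fixed $y$ the restriction of $\sum y_iQ_i$ to the line $\langle x,y^r\rangle=0$ can be an arbitrary binary quadratic form. Its vanishing is a condition of codimension $3$, and a general such form has two distinct zeros.
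\end{enumerate}
We assume these conditions and denote by $\sigma$ the covering involution of $\pi$. On $Y$ we have
$$A^2=r,\qquad AB=2r+1,\qquad B^2=2,\qquad K_Y=(r-2)B.$$
In particular, $K_Y$ is ample. The fibres of $\pr_1:Y\to\PP^2$ are set-theoretically linear subspaces and $A^2>0$. So $L=k(Y)$ is a purely inseparable extension of $k(x)=K_2$. We treat $L$ as an admissible field and $\sigma$ as an element of $\ICr_2$.

\begin{lemma}\label{geiser}
The vertex $[L]$ lies on the geodesic $[v_0,\sigma v_0]$.
\end{lemma}

\begin{proof}
Let $\cF$ be the kernel of $T_Y\to\pr_1^*T_{\PP^2}$. The differential of the first equation does not involve $dy$. So $\cF$ is the kernel of the map $\pr_2^*T_{\PP^2}\to\cO_Y(2,1)$ given by $\sum Q_i(x)dy_i$, which is surjective by condition 1. Thus $\cF$ is a line subbundle of $T_Y$ with $c_1(\cF)=2B-2A$.

In particular, $k(x)\not\subset L^p$. By Lemma \ref{chain} the geodesics from $[L]$ to $v_0$ and to $\sigma v_0$ start with the subfields $L'=L^pk(x)$ and $\sigma L'$. We need to show that $L'\ne\sigma L'$.

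The subbundle $\cF$ is the annihilator of the differentials of elements of $L'$. So $L'=\sigma L'$ would imply $\sigma^*\cF\simeq\cF$ and hence $\sigma^*A\equiv A$. Then
$$2A\equiv A+\sigma^*A\equiv\pi^*\pi_*A\equiv(2r+1)B.$$
Taking self-intersections we get $4r=2(2r+1)^2$, a contradiction.
\end{proof}

\begin{lemma}\label{moduli}
The forms $\langle Q(x),y\rangle$ as above for which $Y_Q$ is birational to a given surface are contained in a countable union of proper closed subsets of $\PP^{17}$.
\end{lemma}

\begin{proof}
Since the canonical divisors are ample, birational surfaces $Y_Q$ are isomorphic. The Koszul resolution
$$0\to\cO(-3,-r-1)\to\cO(-1,-r)\oplus\cO(-2,-1)\to I_Y\to0$$
and the K\"unneth formula give
$$H^1(\cO_Y)=0,\qquad h^0(I_Y(2,1))=1,\qquad H^i(I_Y(1,0))=H^i(I_Y(0,1))=0\quad\hbox{for }i=0,1.$$
By the first equality the Picard group of $Y$ is countable. By the last one both projections are given by complete linear systems. So, up to the action of $\PGL_3\times\PGL_3$, a fixed surface has at most countably many embeddings with image of the form $Y_Q$. By the second equality the image determines the corresponding point of $\PP^{17}$. Now it is sufficient to note that the orbits of $\PGL_3\times\PGL_3$ on $\PP^{17}$ have dimension at most $16$.
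\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Suppose that $\ICr_2$ is generated by $\Cr_2$ and a set $S$ with $|S|<|k|$. By Lemmas \ref{generation} and \ref{geiser} the vertices $[k(Y_Q)]$ lie in fewer than $|k|$ orbits. An orbit of vertices accounts for at most countably many $k$-isomorphism classes of fields, namely those of the fields $L^{p^m}$ for one representative $L$. By Lemma \ref{moduli} a non-empty open subset of $\PP^{17}(k)$ is then covered by fewer than $|k|$ proper closed subsets. This is impossible.
\end{proof}

\section{Transformations of the three-dimensional space}\label{space}

\subsection{Counting contracted divisors}

A \emph{model} is a normal threefold $Y$ together with a $k$-isomorphism of $k(Y)$ onto an admissible subfield of $K_3^{\perf}$. The valuation ring of a prime divisor on $Y$ extends uniquely to $K_3^{\perf}$, and the residue field of the extension is the perfect closure of the function field of the divisor. Let $D(Y)$ be the set of all valuation rings obtained in this way.

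If $Y\to Y'$ is a finite morphism of models then $D(Y)=D(Y')$. Any two models have non-empty open subsets that are finite over a common model. So $D(Y)$ and $D(Y')$ always differ by finite sets.

We say that a valuation ring has \emph{genus} $g\ge1$ if its residue field is $k$-isomorphic to $k(C\times\PP^1)^{\perf}$ for a smooth projective curve $C$ of genus $g$. The number $g$ is unique, because a dominant rational map between ruled surfaces cannot raise the genus of the base. For the same reason valuations given by rational surfaces have no genus in this sense.

Let $e_1,e_2,\dots$ be the standard basis of $\bigoplus_{g\ge1}\ZZ$. For a finite set $D$ of valuation rings let $|D|_g$ be the number of its elements of genus $g$. We set
$$c(Y,Y')=\sum_{g\ge1}\big(|D(Y')\setminus D(Y)|_g-|D(Y)\setminus D(Y')|_g\big)\,e_g.$$
Then $c(Y,Y')+c(Y',Y'')=c(Y,Y'')$ and $c(\gamma Y,\gamma Y')=c(Y,Y')$ for $\gamma\in\ICr_3$. Hence
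$$c(\gamma)=c(Y,\gamma Y)$$
does not depend on $Y$ and it defines a homomorphism. Since $F_1$ is a finite endomorphism of $\AA^3$, we have $c(F_1)=0$.

\begin{proposition}\label{vanishing}
The homomorphism $c$ is trivial on $\Cr_3$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Cr_3$. By Subsection \ref{quoted} there is a sequence of blow ups with smooth centres $a:Y\to\PP^3$ such that $b=\varphi a$ is a morphism. There is also such a sequence $b':Y'\to\PP^3$ for which $h=b^{-1}b':Y'\to Y$ is a morphism. Let $C_j$ and $C_i'$ be the centres of $a$ and $b'$ that are curves of positive genus, and let $E_i'\subset Y'$ be the prime divisor created by blowing up $C_i'$.

The exceptional divisors of $b$ correspond to those exceptional divisors of $b'$ that are not contracted by $h$. So the coefficient of $e_g$ in $c(\varphi)$ equals
$$\#\{j:g(C_j)=g\}-\#\{i:g(C_i')=g\hbox{ and $E_i'$ is not contracted by }h\}.$$
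We show that this number is at most $0$. Applying this also to $\varphi^{-1}$ gives the proposition.

Let us fix a prime $l\ne p$. We write $H^3$ for $H^3(\cdot,\QQ_l(2))$ and $H^1$ for $H^1(\cdot,\QQ_l(1))$. The blow up formula gives orthogonal decompositions
$$H^3(Y)=\bigoplus_jH^1(C_j)=V_lJ,\qquad H^3(Y')=\bigoplus_iH^1(C_i')=V_lJ',$$
where $J=\prod J(C_j)$ and $J'=\prod J(C_i')$ carry the product principal polarizations. The inclusions of the summands and the projections onto them are induced by algebraic correspondences with integral coefficients. Up to a common sign, the cup products correspond to the Weil pairings.

So the matrix entries of $h^*$ are given by integral correspondences between curves, and $h^*$ comes from a homomorphism $u:J\to J'$. Its adjoint $u^\dagger:J'\to J$ with respect to the polarizations induces $h_*$. Since $h_*h^*=1$, we have $u^\dagger u=1$. Therefore $J'=u(J)\times\ker u^\dagger$ as a principally polarized abelian variety, and $u(J)\simeq J$ with polarizations. By uniqueness of the decomposition there is a set of indices $I$ such that
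$$u(J)=\prod_{i\in I}J(C_i')\quad\hbox{and}\quad\ker u^\dagger=\prod_{i\notin I}J(C_i').$$
Moreover, the genera of the curves $C_j$ and the genera of the curves $C_i'$, $i\in I$, are the same when counted with multiplicity.

It remains to check that $i\notin I$ whenever $h$ contracts $E_i'$. Let $\iota:\tilde E\to Y'$ be a resolution of $E_i'$ and let $\rho:\tilde E\to C_i'$ be the natural map. Take a non-zero $\xi\in H^1(C_i')$ and set $\zeta=\iota_*\rho^*\xi\in H^3(Y')$. The $i$-th component of $\zeta$ can be computed after pushing forward to the threefold obtained by blowing up $C_i'$. There $\tilde E$ maps birationally onto the exceptional divisor, so this component equals $\xi$.

On the other hand, the image of $h\iota$ has dimension at most $1$. So $(h\iota)^*$ vanishes on $H^3(Y)$, and by duality $h_*\zeta=0$. Thus $\zeta$ lies in $V_l(\ker u^\dagger)$ and has non-zero $i$-th component. Hence $i\notin I$.
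\end{proof}

\subsection{Examples of degree $p$}

Let $m\ge2$ be an integer prime to $p$. For $t\in\AA^1$ we set
$$\Phi_t(x)=(x_0^p,\ x_1^p-tx_0^p,\ x_2^p-t^mx_0^p).$$
Let $W\subset\AA^1\times\PP^2\times\PP^2$ be given by
$$\langle x,y\rangle=\langle\Phi_t(x),y\rangle=0.$$
As in Section \ref{incidence}, the fibres of $W\to\AA^1$ are smooth connected surfaces, so $W$ is a smooth irreducible threefold. Let $f_1,f_2:W\to\AA^1\times\PP^2$ be given by $(t,x)$ and $(t,y)$.

The equations are linear in $y$. So $f_1$ is an isomorphism outside the curve $Z_1$ on which $\Phi_t(x)$ is proportional to $x$, and over $Z_1$ it is a $\PP^1$-bundle. The curve $Z_1$ consists of $p+1$ affine lines, given by $x_0=0$ and $[x_1,x_2]\in\PP^1(\FF_p)$, and of the curve
$$C:\quad x_0=1,\quad x_1^p-x_1=t,\quad x_2^p-x_2=t^m.$$

For fixed $(t,y)$ the two equations define set-theoretically two lines in the $x$-plane. These lines coincide exactly on the curve $Z_2$ where
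$$(y_0-ty_1-t^my_2,\ y_1,\ y_2)\quad\hbox{is proportional to}\quad(y_0^p,\ y_1^p,\ y_2^p).$$
So $f_2$ is finite and bijective outside $Z_2$, and the reduced preimage of $Z_2$ is a $\PP^1$-bundle over $Z_2$. The degree of $f_2$ is $B^2(A+B)(pA+B)=p$. The curve $Z_2$ consists of the line $y=[1,0,0]$, the rational curve $y_0^p-y_0=-t$ on which $(y_1,y_2)=(1,0)$, and the $p$ curves
$$C_\lambda:\quad(y_1,y_2)=(\lambda,1),\quad y_0^p-y_0=-t^m-\lambda t\qquad(\lambda\in\FF_p).$$

Thus $\gamma_m=f_2f_1^{-1}$ is an inseparable Cremona transformation of degree $p$.

\begin{proof}[Proof of Theorem \ref{main-4}]
By Proposition \ref{vanishing} and the equality $c(F_1)=0$, the homomorphism $c$ is trivial on $\St_3$. Let us compute $c(\gamma_m)$.

If $P$ is a polynomial of degree $d$ prime to $p$ then the Artin--Schreier curve $v^p-v=P(s)$ has genus $(p-1)(d-1)/2$. So each $C_\lambda$ has genus
$$g_m=(p-1)(m-1)/2\ge1.$$
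The curve $C$ is given by
$$x_2^p-x_2=(x_1^p-x_1)^m=x_1^{pm}-m\,x_1^{p(m-1)+1}+\dots.$$
Substituting $x_2+x_1^m$ for $x_2$ replaces the term $x_1^{pm}$ by $x_1^m$. The right hand side then has degree $p(m-1)+1$, so $C$ has genus $pg_m$.

Let $Y_1$ and $Y_2$ be the targets of $f_1$ and $f_2$, treated as models. Then $Y_2=\gamma_mY_1$, and $D(W)$ is the disjoint union of $D(Y_i)$ and the valuations given by the $\PP^1$-bundles over the components of $Z_i$. Therefore
$$c(\gamma_m)=c(Y_1,W)-c(Y_2,W)=e_{pg_m}-p\,e_{g_m}.$$
The numbers $pg_m$ are pairwise distinct, so these elements are linearly independent.
\end{proof}

\end{document}
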